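\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dc}{D^c_{\mu\nu}}
\newcommand{\dcp}{D^c_{\mu'\nu'}}
\newcommand{\gmn}{G_{\mu\nu}}
\newcommand{\gmnp}{G_{\mu'\nu'}}

\title[Morita classification of quantum Heisenberg manifolds]{A short proof of the Morita classification of quantum Heisenberg manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abadie's theorem that the quantum Heisenberg manifold $\dc$ is determined up to Morita equivalence by $c$ and by the group $\gmn=\ZZ+2\mu\ZZ+2\nu\ZZ$ up to scaling. All the algebras in one class are found as full corners of a single twisted crossed product of $C_0(\RR^2)$ by $\ZZ^3$, and one passes from one to another by a change of basis in $\ZZ^3$.
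\end{abstract}

\maketitle

{\bf Introduction.} Rieffel's deformation of the Heisenberg manifolds (\cite{rfhm}) produces a unital $C^*$-algebra $\dc$ for each positive integer $c$ and each pair of real numbers $\mu,\nu$. Abadie proved in \cite{ab} that $c$ and the group $\gmn=\ZZ+2\mu\ZZ+2\nu\ZZ$, taken up to a positive factor, form a complete invariant for Morita equivalence in this family.

Her proof, the only earlier one we know of, builds the equivalences out of elementary moves. One move comes from the generalized fixed-point algebras of \cite{fpa}, and the others from the isomorphism theorem of \cite{pic}. The moves are combined differently for each rank of $\gmn$, by means of the Euclidean algorithm, generators of $\mathrm{GL}_2(\ZZ)$, and a factorization in $\mathrm{GL}_3(\ZZ)$. The converse is deduced from the computation of $K_0(\dc)$ in \cite{fpa} and from the main theorem of \cite{trace} on the range of traces.

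The proof below uses none of these results and treats all ranks at once. In Section 1 we realize $\dc$ as a full corner of an algebra generated by $C_0(\RR^2)$ and three unitaries, and we show that the relations among the unitaries survive a change of basis in $\ZZ^3$. This comes down to expanding a determinant and solving three polynomial difference equations. In Section 2 we deduce that the invariant is complete. We then show that it is an invariant by locating two projections in Pimsner's exact sequence, which is the only substantial result we quote.

Several ideas are borrowed. Comparing two quotients through one larger crossed product goes back to Green and Rieffel (\cite{rfsit}), and it also underlies \cite{ab}. Kang, Kumjian and Packer (\cite{kkp}) describe $\dc$ by a twist over the groupoid $\TT^2\rtimes\ZZ$, and our model may be viewed as the pull-back of that twist to the plane. The symmetry among the three unitaries is suggested by the duality between circle bundles and Dixmier--Douady classes (\cite{rr}), although we do not use that theory. The projections are those of Powers and Rieffel (\cite{rfir}), written down in $\dc$ by Landstad (\cite[Section 5]{lan}), and we compute their boundary classes as in the appendix of \cite{pv}.

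\section{Quantum Heisenberg manifolds as corners of twisted crossed products by $\ZZ^3$}

Write $e(t)=e^{2\pi it}$, and $\lambda_vf=f(\,\cdot-v)$ for $v\in\RR^2$ and a function $f$ on $\RR^2$. The coordinates on $\RR^2$ are $x,y$, and $A=C(\TT^2)$ is regarded as the algebra of $\ZZ^2$-periodic functions in $C_b(\RR^2)$. Put $\alpha=\lambda_{(2\mu,2\nu)}$ and
\[M^c=\{\xi\in C_b(\RR^2):\ \xi(x+1,y)=e(-cy)\xi(x,y),\ \ \xi(x,y+1)=\xi(x,y)\}.\]
Let $X$ be the Hilbert $A$-bimodule given by $M^c$ with the operations
\[a\cdot\xi=a\xi,\quad \xi\cdot a=\alpha(a)\xi,\quad \langle\xi,\eta\rangle_L=\xi\bar\eta,\quad \langle\xi,\eta\rangle_R=\alpha^{-1}(\bar\xi\eta).\]
As in \cite{ab}, we work with the description $\dc=A\rtimes X$ of \cite{aee}. Thus $\dc$ is the universal $C^*$-algebra generated by copies of $A$ and $X$ in which the module actions are given by multiplication, $\langle\xi,\eta\rangle_L=\xi\eta^*$, and $\langle\xi,\eta\rangle_R=\xi^*\eta$. Its dual action $\delta$ of the circle has fixed-point algebra $A$ and first spectral subspace $X$. Averaging over $\delta$ is faithful, so an equivariant $*$-homomorphism out of $\dc$ is injective as soon as it is injective on $A$.

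Let $\xi_1,\xi_2\in M^c$ be the functions that equal $\sin\pi x$ for $0\le x\le1$ and $\cos\pi x$ for $|x|\le 1/2$, respectively. Then
\begin{equation}\label{unit}
\textstyle\sum_i\langle\xi_i,\xi_i\rangle_L=1=\sum_i\langle\xi_i,\xi_i\rangle_R.
\end{equation}

\begin{defi}\label{frame}
A \emph{frame of type $(c,\mu,\nu)$} for a $C^*$-algebra $B$ consists of a nondegenerate embedding $C_0(\RR^2)\subset B$ and unitaries $U_1,U_2,U_3$ in the multiplier algebra $\mathcal M(B)\supset C_b(\RR^2)$ such that:
\begin{enumerate}
\item[(a)] conjugation by $U_1,U_2,U_3$ acts on $C_0(\RR^2)$ as $\lambda_{(1,0)}$, $\lambda_{(0,1)}$, $\lambda_{(2\mu,2\nu)}$, respectively;
\item[(b)] $U_1U_2=U_2U_1$, \ $U_2U_3=U_3U_2$, \ and \ $U_3U_1=e(cy)U_1U_3$;
\item[(c)] writing $U^n=U_1^{n_1}U_2^{n_2}U_3^{n_3}$, the elements $fU^n$ with $f\in C_0(\RR^2)$ and $n\in\ZZ^3$ span a dense subspace of $B$, and there is an action $\gamma$ of $\TT^3$ on $B$ with $\gamma_z(fU^n)=z_1^{n_1}z_2^{n_2}z_3^{n_3}fU^n$.
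\end{enumerate}
\end{defi}

\begin{rk}\label{exist}
Frames of every type exist. Let $U_1,U_2$ be the canonical unitaries of $C_0(\RR^2)\rtimes_\lambda\ZZ^2$. Since $e(cy)U_1$ commutes with $U_2$, the assignments $f\mapsto\alpha(f)$, $U_1\mapsto e(cy)U_1$, $U_2\mapsto U_2$ define an automorphism $\beta$ of this algebra, and $\beta$ commutes with the dual action of $\TT^2$. Take $B=(C_0(\RR^2)\rtimes_\lambda\ZZ^2)\rtimes_\beta\ZZ$, with $U_3$ implementing $\beta$.
\end{rk}

\begin{prop}\label{corner}
If $B$ has a frame of type $(c,\mu,\nu)$, then $\dc\cong pBp$ for a full projection $p\in B$.
\end{prop}

\begin{proof}
For $k\in\ZZ$, let $E_k$ be the set of elements of $C_b(\RR^2)U_3^k$ that commute with $U_1$ and $U_2$. The linear span $E$ of the $E_k$ is a $*$-subalgebra of $\mathcal M(B)$. By (a) and (b) we have $E_0=A$ and $E_1=M^cU_3$, and the map $\xi\mapsto\xi U_3$ turns the operations of $X$ into the corresponding products in $E$. By \eqref{unit}, each $d\in E_k$ equals $\sum_i(\xi_iU_3)(\xi_iU_3)^*d$, which is a sum of elements of $E_1E_{k-1}$. Hence $E_0$ and $E_1$ generate $E$ as a $*$-algebra.

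Write $V_m=U_1^{m_1}U_2^{m_2}$ for $m\in\ZZ^2$, and choose a real $h\in C_c(\RR^2)$ with $\sum_{m\in\ZZ^2}\lambda_m(h^2)=1$. Define $\Phi:E\to B$ by
\[\Phi(d)=\sum_{m\in\ZZ^2}h\,dV_m\,h.\]
The sum is finite because $h$ has compact support. Since $E$ commutes with the $V_m$, we have $\Phi(d)^*=\Phi(d^*)$ and
\[\Phi(d)\Phi(d')=\sum_{m,n}h\,d\,\lambda_m(h^2)\,d'V_{m+n}\,h=\Phi(dd').\]
So $p=\Phi(1)$ is a projection, and the universal property gives a $*$-homomorphism $\Psi:\dc\to pBp$ with $\Psi(a)=\Phi(a)$ and $\Psi(\xi)=\Phi(\xi U_3)$. Its range contains $\Phi(E)$.

To see that $\Psi$ is onto, let $b=fU^n$ and write $hbh=gU_3^kV_l$ with $g\in C_c(\RR^2)$. Then $V_mgU_3^kV_m^*=g_mU_3^k$, where $|g_m|=\lambda_m|g|$. The sum $\sum_mg_m$ is therefore locally finite and bounded, and $d=(\sum_mg_m)U_3^k$ belongs to $E_k$. Now
\[pbp=\sum_{m,m'}h\,V_m\,gU_3^k\,V_{l+m'}\,h=\sum_{m,m'}h\,g_mU_3^k\,V_{m+l+m'}\,h=\Phi(d).\]

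Finally, if $f\in C_c(\RR^2)$ has support of diameter less than $1$, then
\[f\Phi(a)f=af^2h^2\qquad(a\in A).\]
Thus $\Phi(a)=0$ implies $ah^2=0$, and then $a=0$ by periodicity. As $\Psi$ intertwines $\delta_z$ with $\gamma_{(1,1,z)}$, it is injective. Taking $a=1$, we see that the closed ideal generated by $p$ contains all these functions $f^2h^2$, and hence their $\ZZ^2$-translates. They have no common zero, so the ideal contains $C_0(\RR^2)$ and equals $B$.
\end{proof}

\begin{prop}\label{change}
Suppose that the column vector $(2\mu,2\nu,-1)$ is a real multiple of $P(2\mu',2\nu',-1)$ for some $P\in\mathrm{SL}_3(\ZZ)$. If $B$ has a frame of type $(c,\mu,\nu)$, then it also has one of type $(c,\mu',\nu')$.
\end{prop}

\begin{proof}
Define $\pi:\RR^3\to\RR^2$ by $\pi(n)=(n_1+2\mu n_3,\,n_2+2\nu n_3)$, so that $U^n$ implements $\lambda_{\pi(n)}$ for $n\in\ZZ^3$. Let $k,l,m$ be the columns of $P$, and let $v_1,v_2,v_3$ be their images under $\pi$. These images span $\RR^2$, and $\pi(2\mu,2\nu,-1)=0$ gives
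\[v_3=2\mu'v_1+2\nu'v_2.\]
So $v_1,v_2$ is a basis of $\RR^2$. Let $s,t$ be the coordinates relative to this basis, and embed $C_0(\RR^2)$ in $B$ by $f\mapsto f(s,t)$. The unitaries
\[W_1=U^k,\qquad W_2=U^l,\qquad W_3=U^m\]
then satisfy (a) for $(\mu',\nu')$. They also satisfy (c), with $\gamma$ composed with an automorphism of $\TT^3$, because $W^n$ is a unimodular function times $U^{Pn}$. Both conditions persist if each $W_i$ is multiplied by a continuous unimodular function. We use this freedom to obtain (b).

Each $U_i$ commutes with $e(cy)$ up to a scalar, so the relations (b) for the $U_i$ give
\[U^nU^{n'}=e\big(c(n_3n'_1-n_1n'_3)\,y+\mathrm{const}\big)\,U^{n'}U^n.\]
This provides real polynomials $f_{12},f_{23},f_{31}$ with $W_iW_j=e(f_{ij})W_jW_i$. Put $\Delta_ig=g-\lambda_{v_i}g$. Then $\Delta_1y=k_2+2\nu k_3$, and similarly for $\Delta_2$ and $\Delta_3$. Summing over the cyclic permutations of $(k,l,m)$, we get
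\begin{equation}\label{jacobi}
\Delta_1f_{23}+\Delta_2f_{31}+\Delta_3f_{12}=c\sum_{\mathrm{cyc}}(k_2+2\nu k_3)(l_3m_1-l_1m_3)=c.
\end{equation}
Indeed, the last sum is the cofactor expansion of $\det P=1$ after $2\nu$ times the third row has been added to the second.

Replacing each $W_i$ by $e(g_i)W_i$, where $g_i$ is a real polynomial, replaces $f_{ij}$ by
\[f_{ij}+\Delta_jg_i-\Delta_ig_j.\]
Since the $\Delta_i$ commute, the left side of \eqref{jacobi} is unchanged. Now $\Delta_2g=g(s,t)-g(s,t-1)$, so $\Delta_2$ maps $\RR[s,t]$ onto itself with kernel $\RR[s]$. Likewise $\Delta_1$ maps $\RR[s]$ onto itself. Take $g_2=0$ and solve
\[\Delta_2g_1=-f_{12},\qquad\Delta_2g_3=f_{23}.\]
After this replacement $f_{12}=f_{23}=0$, and \eqref{jacobi} reads $\Delta_2f_{31}=c$. Hence $f_{31}=ct+w$ with $w\in\RR[s]$. Choose $g\in\RR[s]$ with $\Delta_1g=-w$, and replace $W_3$ by $e(g)W_3$. This keeps $f_{12}=f_{23}=0$ and makes $f_{31}=ct$, which is (b).
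\end{proof}

\section{Morita equivalence classes of quantum Heisenberg manifolds}

\begin{prop}\label{suff}
If $\gmn=r\gmnp$ for some $r>0$, then $\dc$ and $\dcp$ are Morita equivalent.
\end{prop}

\begin{proof}
Let $v=(2\mu,2\nu,-1)$ and $v'=(2\mu',2\nu',-1)$. The homomorphisms $n\mapsto n\cdot v$ and $n\mapsto n\cdot rv'$ both map $\ZZ^3$ onto the free abelian group $\gmn$. So they split, and their kernels are free of the same rank. They therefore differ by an automorphism of $\ZZ^3$, that is, $v=rPv'$ with $P\in\mathrm{GL}_3(\ZZ)$. One of $\pm P$ has determinant $1$. By Remark \ref{exist} and Proposition \ref{change}, some algebra $B$ has frames of both types $(c,\mu,\nu)$ and $(c,\mu',\nu')$. By Proposition \ref{corner}, both $\dc$ and $\dcp$ are full corners of $B$.
\end{proof}

For the converse we recall Pimsner's exact sequence (\cite[Theorem 4.9]{pim}; see \cite[Section 8]{kat} for the form used here). The algebra $A\rtimes X$ is the Cuntz--Pimsner algebra of $X$ (\cite[Proposition 3.7]{kat2}). On the Fock module $\mathcal F=\bigoplus_{n\ge0}X^{\otimes n}$, let $Q$ be the projection onto $X^{\otimes0}=A$, and let $T_\xi\eta=\xi\otimes\eta$ for $\xi\in X$. Then
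\[aT_\xi=T_{a\xi},\quad T_\xi a=T_{\alpha(a)\xi},\quad T_\xi^*T_\eta=\langle\xi,\eta\rangle_R,\quad T_\xi T_\eta^*=\langle\xi,\eta\rangle_L(1-Q).\]
The $C^*$-algebra generated by $A$ and the $T_\xi$ maps onto $\dc$ by $a\mapsto a$, $T_\xi\mapsto\xi$, with kernel the compact operators $\mathcal K(\mathcal F)$. The map $a\mapsto aQ$ identifies $K_*(A)$ with $K_*(\mathcal K(\mathcal F))$, and the sequence
\begin{equation}\label{seq}
K_0(A)\xrightarrow{\,1-[X]\,}K_0(A)\longrightarrow K_0(\dc)\xrightarrow{\ \partial\ }K_1(A)
\end{equation}
is exact. Here $[X]$ is tensoring with $X$, the middle map is induced by the inclusion, and $\partial$ is the exponential map: $\partial[q]=[e(S)]$ if $S$ is a self-adjoint lift of the projection $q$.

The conclusions of the next proposition are due to Abadie (\cite{fpa}, \cite{trace}). The proof given here obtains them together.

\begin{prop}\label{ktheory}
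Let $0<2\mu,2\nu<1$. The torsion subgroup of $K_0(\dc)$ has order $c$. The algebra $\dc$ has a tracial state, and every tracial state maps $K_0(\dc)$ onto $\gmn$.
\end{prop}

\begin{proof}
Average over $\delta$ and integrate over $\TT^2$. The resulting state is tracial, because $\langle\xi,\eta\rangle_L$ and $\langle\eta,\xi\rangle_R$ have the same integral. Now let $\tau$ be any tracial state. It is $\alpha$-invariant on $A$, since \eqref{unit} gives $\tau(\alpha(a))=\sum_i\tau(\xi_ia\xi_i^*)=\tau(a)$.

Identify $K_0(A)$ with $\ZZ^2$ by rank and Chern number. The translation $\alpha$ is homotopic to the identity, and $M^c$ is the module of sections of a line bundle with Chern number $\pm c$. So $[X](j,k)=(j,k\pm cj)$, and the cokernel of $1-[X]$ is $\ZZ_c\oplus\ZZ[1]$. The group $K_1(A)$ is free on $[e(x)]$ and $[e(y)]$. We will find projections $q_1,q_2\in\dc$ with
\[\partial[q_1]=-[e(x)],\quad\tau(q_1)=2\mu,\qquad\partial[q_2]=-[e(y)],\quad\tau(q_2)=2\nu.\]
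Then \eqref{seq} gives $K_0(\dc)=\ZZ_c\oplus\ZZ[1]\oplus\ZZ[q_1]\oplus\ZZ[q_2]$, and the proposition follows.

Let $0<\epsilon<\min(2\mu,1-2\mu)$, and let $\phi:\RR\to[0,1]$ be continuous, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\epsilon,\infty)$. Define $f,g,b\in A$, for $0\le x\le1$, by
\[f=\phi(x)-\phi(x-2\mu),\qquad g=\phi(x)-x,\qquad b=(\phi-\phi^2)(x-2\mu).\]
The functions $b$ and $\alpha^{-1}(b)$ are supported in the disjoint strips $x\in[2\mu,2\mu+\epsilon]$ and $x\in[0,\epsilon]$ of $\TT^2$, and
\[f-f^2=b+\alpha^{-1}(b),\qquad (f+\alpha(f))b=b,\qquad f=2\mu+g-\alpha(g).\]
Let $\xi\in M^c$ equal $\sqrt b$ for $0\le x\le1$, so that $|\xi|^2=b$, and put $S=f+T_\xi+T_\xi^*$. We have
\[T_\xi^2=0,\quad fT_\xi+T_\xi f=T_\xi,\quad T_\xi^*T_\xi=\alpha^{-1}(b),\quad T_\xi T_\xi^*=b(1-Q),\]
the first because $T_\xi^*T_\xi T_\xi=T_{\alpha^{-1}(b)\xi}=0$. Hence $S-S^2=bQ$, and the image $q_1=f+\xi+\xi^*$ of $S$ is a projection.

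Since $T_\xi b=0$, $T_\xi^*Q=0$, and $Q$ commutes with $A$, we get $S^nbQ=f^nbQ$ for all $n\ge0$. Write $e(t)=1+\psi(t)(t-t^2)$ with $\psi$ entire. Then
\[e(S)=1+\psi(S)bQ=1+\psi(f)bQ,\]
so $\partial[q_1]$ is the class of $1+\psi(f)b$. This function equals $e(f)$ on the strip $x\in[2\mu,2\mu+\epsilon]$, across which $f$ passes from $1$ to $0$, and it equals $1$ elsewhere. Thus $\partial[q_1]=-[e(x)]$.

If $a\in A$ is $1$ on the support of $b$ and $0$ on that of $\alpha^{-1}(b)$, then $\xi=a\xi-\xi a$ in $\dc$, so $\tau(\xi)=0$. Therefore $\tau(q_1)=\tau(f)=2\mu+\tau(g-\alpha(g))=2\mu$.

For $q_2$, repeat the construction with $y$ and $\nu$ in place of $x$ and $\mu$, taking for $\xi$ the element of $M^c$ that equals $e(-cxy)\sqrt b$ for $0\le y\le1$.
\end{proof}

\begin{thm}[Abadie, \cite{ab}]
The algebras $\dc$ and $D^{c'}_{\mu'\nu'}$ are Morita equivalent if and only if $c=c'$ and $\gmn=r\gmnp$ for some real $r>0$. Consequently the rank of $\gmn$ is a Morita invariant, and the following hold.
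\begin{enumerate}
\item If $\gmn$ has rank $1$, then $\dc$ is Morita equivalent to $D^c_{0,0}$.
\item Let $\gmn$ and $\gmnp$ have rank $2$, with bases $\{\omega,p/q\}$ and $\{\omega',p'/q'\}$, where $\omega,\omega'$ are irrational and the fractions are in lowest terms. Then $\dc$ and $\dcp$ are Morita equivalent if and only if
\[q'\omega'=\frac{a_{11}q\omega+a_{12}}{a_{21}q\omega+a_{22}}\quad\text{for some }(a_{ij})\in\mathrm{GL}_2(\ZZ).\]
Moreover, $D^c_{\frac p{2q},\nu}$ is Morita equivalent to $D^c_{0,q\nu}$ for every $\nu$ and every fraction $p/q$ in lowest terms.
\item Let $\gmn$ and $\gmnp$ have rank $3$. Then $\dc$ and $\dcp$ are Morita equivalent if and only if, for some $(a_{ij})\in\mathrm{GL}_3(\ZZ)$,
\[2\mu'=\frac{2a_{11}\mu+2a_{12}\nu+a_{13}}{2a_{31}\mu+2a_{32}\nu+a_{33}},\qquad 2\nu'=\frac{2a_{21}\mu+2a_{22}\nu+a_{23}}{2a_{31}\mu+2a_{32}\nu+a_{33}}.\]
\end{enumerate}
\end{thm}

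\begin{proof}
Sufficiency is Proposition \ref{suff}. For necessity, choose $s,t\in(0,1]$ congruent to $2\mu,2\nu$ modulo $\ZZ$. Then $s$, $t$ and $1+s$ generate $\gmn$. Replacing $(2\mu,2\nu)$ by $(\frac s{1+s},\frac t{1+s})$ only rescales $\gmn$, so by Proposition \ref{suff} it preserves the Morita class. We may thus assume that Proposition \ref{ktheory} applies to both algebras.

The algebras are unital, so a Morita equivalence identifies $D^{c'}_{\mu'\nu'}$ with $q M_n(\dc)q$ for a full projection $q$, and the inclusion of this corner induces an isomorphism on $K_0$ (see \cite[Section 2]{rfir}). Comparing torsion subgroups gives $c=c'$. Let $\tau$ be a tracial state on $\dc$. The number $r=(\mathrm{Tr}\otimes\tau)(q)$ is positive because $q$ is full, and $r^{-1}\mathrm{Tr}\otimes\tau$ restricts to a tracial state on the corner. Its range on $K_0$ is both $\gmnp$ and $r^{-1}\gmn$. This proves the first assertion.

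A group of rank $1$ is a multiple of $G_{0,0}=\ZZ$, which gives (1). Next, two subgroups of $\RR$ with bases $u=(u_1,\dots,u_{k-1},1)$ and $u'=(u'_1,\dots,u'_{k-1},1)$ are proportional if and only if $ru'=Pu$ for some $r\ne0$ and $P\in\mathrm{GL}_k(\ZZ)$. Dividing by the last coordinate eliminates $r$, and for $k=3$ we obtain (3). In (2), the fact that $1\in\gmn$ forces $p=\pm1$, so $(q\omega,1)$ is a basis of $q\gmn$. Likewise $(q'\omega',1)$ is a basis of $q'\gmnp$, and the case $k=2$ applies. The last claim of (2) follows from $qG_{\frac p{2q},\nu}=\ZZ+2q\nu\ZZ=G_{0,q\nu}$.
\end{proof}

\begin{rk}
In the arXiv version of \cite{ab}, the formula in (2) is misprinted with the primed irrational number on both sides. The form above is the one proved there.
\end{rk}

\end{document}
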